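\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,theorem}

{\theoremheaderfont{\it}\theorembodyfont{\rmfamily}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}
\title{A Short Proof of Linear Convergence for Generalized Exact
Distributed First Order Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jakoveti\'c introduced a family of exact distributed first order methods
that contains gradient tracking and Extra. He established its global
R-linear convergence through a chain of lemmas and the small gain theorem.
In this paper, we prove his theorem by a one-step estimate. Once the
midpoint curvature $(L+\mu)/2$ is taken out of the gradient, the network
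average and the disagreement obey scalar inequalities of the same form.
Squaring and adding the two gives a contraction. The proof quotes no
convergence result and puts no sign condition on the eigenvalues of the
weight matrix. It also gives more than the original theorem: the
convergence factor improves from $1-\alpha\mu/2+\epsilon$ to the best
possible value $1-\alpha\mu$, on a larger range of step sizes~$\alpha$.
\end{abstract}

\section{Introduction}

\textbf{Context and motivation}. A distributed first order method is called
exact if it reaches the minimizer of a sum of local costs with a constant
step size. Extra~\cite{Extra} and gradient tracking~\cite{QuLi,NOS} are the
standard examples. Jakoveti\'c~\cite{Jak} placed both in one family, indexed
by a parameter matrix $\cB$. His main result, \cite[Theorem~4]{Jak}, gives
an explicit step size range and an explicit R-linear rate for $\cB=bI$.

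The proof in~\cite{Jak} regards the average of the iterates as an inexact
gradient method. The average error, the disagreement and the dual error are
then bounded in terms of one another, in exponentially weighted supremum
norms. This takes two preliminary lemmas, five intermediate lemmas and the
small gain theorem. We show that the circle of estimates can be avoided.

\textbf{Contributions}. We give a self-contained proof of
\cite[Theorem~4]{Jak}, including its extension to general $\cB$ in
\cite[Remark~1]{Jak}. We write the gradient error as $(L+\mu)/2$ times the
primal error, plus a residual. The linear part of the method does not mix
the average with the disagreement, so each of them is driven only by its own
orthogonal component of the residual. In a suitable norm, the next value of
each is at most $1-\alpha\mu$ times a \emph{convex combination} of its
current value and the size of that component. Convexity of the square and
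Pythagoras' theorem then finish the proof.

No lemma on gradient descent is needed, and there are no norms on sequences,
no spectral radius to estimate and no cross terms to absorb. The same
computation improves the rate and the step size range. It also supports the
tuning $b=(L+\mu)/2$, which was recommended in~\cite{Jak} on heuristic
grounds.

\textbf{Brief literature review}. The small gain approach comes
from~\cite{NOS}. Reference~\cite{MJK} applies it to the present family over
time-varying networks, without an explicit rate. For gradient tracking,
references~\cite{QuLi,XinKhan} instead collect three coupled inequalities in
a $3\times3$ matrix and bound its spectral radius. The baseline analysis
in~\cite{ACS}, for an adapt-then-combine variant without $\cB$, reduces
these to two coupled recursions. It does so by scaling the dual error by the
step size over the spectral gap, and we use the same scaling. All of these
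arguments treat the average as a perturbed gradient method and must then
close the resulting loop.

Short primal-dual proofs are given in~\cite{ARYS,XTSS}, with step sizes
better than those of~\cite{Jak}. For tracking-type methods, however, they
restrict the spectrum of the weight matrix $W$. For the present method, the
error in~\cite{XTSS} is measured with the weight
$I-(I-W)^2-\alpha b(I-W)$, which is positive definite only if $W$ is. These
proofs therefore do not yield \cite[Theorem~4]{Jak}, where $W$ may have
eigenvalues arbitrarily close to $-1$.

The work closest to ours is that of Sundararajan, Van Scoy and
Lessard~\cite{SVL}, which builds on~\cite{LRP}. They use a Lyapunov function
with an average term and a disagreement term, linked only by a sector bound
on the gradient. We owe this structure to them. For the methods
of~\cite{Jak}, they find the function by solving semidefinite programs
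numerically for given parameter values. Centering a sector is the classical
loop transformation of feedback theory~\cite{Zames}. For $b=0$,
reference~\cite{TCX} determines the optimal worst-case rate exactly, using
transfer functions, the Routh criterion and the small gain theorem. Our
constants do not compete with theirs in that case. What we add is the common
scalar form of the two estimates, which produces the Lyapunov function by
hand and for every admissible~$\cB$.

\textbf{Paper organization}. Section~II recalls the model, the method and
the theorem of~\cite{Jak}. Section~III states a stronger theorem and proves
both. Section~IV concludes.

\textbf{Notation}. We write $\|\cdot\|$ for the Euclidean norm of a vector
and the spectral norm of a matrix, $\otimes$ for the Kronecker product, and
$\mathbf 1$ for the vector of $N$ ones. A \emph{consensus vector} is one of
the form $\mathbf 1\otimes y$ with $y\in\mathbb R^d$. The orthogonal
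projection onto these vectors is
$\cJ=(\frac1N\mathbf 1\mathbf 1^\top)\otimes I$. For $z\in\mathbb R^{Nd}$,
we put $\overline z=\cJ z$ and $\widetilde z=z-\cJ z$, so that
$\|z\|^2=\|\overline z\|^2+\|\widetilde z\|^2$.

\section{Model and preliminaries}

Subsection~II-A fixes the assumptions, which are those of
\cite[Theorem~4]{Jak}. Subsection~II-B recalls the method and that theorem.

\subsection{Optimization and network models}

A network of $N$ nodes seeks the minimizer $x^\star$ of $\sum_{i=1}^N f_i$
over $\mathbb R^d$, where $f_i$ is the private cost of node~$i$.

\begin{assumption}\label{as-cost}
Every $f_i$ is $\mu$-strongly convex and has an $L$-Lipschitz gradient,
with $0<\mu\le L$.
\end{assumption}

The function $F(x_1,\dots,x_N)=\sum_i f_i(x_i)$ on $\mathbb R^{Nd}$ has the
same two properties. With $x^\bullet=\mathbf 1\otimes x^\star$, optimality
of $x^\star$ reads $\cJ\nabla F(x^\bullet)=0$.

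\begin{assumption}\label{as-net}
The network is undirected and connected. Its weight matrix $W$ is symmetric
and stochastic, with positive entries exactly on the edges and the diagonal.
\end{assumption}

Put $\cW=W\otimes I$, $\cL=I-\cW$ and $\sigma=\|\cW-\cJ\|$. Then $\sigma<1$,
and we write $\gamma=1-\sigma$. All that we use about the network is
\begin{equation}\label{eq-net}
\cW\cJ=\cJ\cW=\cJ,\quad
\|\cW\widetilde z\|\le\sigma\|\widetilde z\|,\quad
\|\cL\|\le2.
\end{equation}

\subsection{Review of the generalized method}

Let $\cB$ be a matrix that maps consensus vectors to consensus vectors. This
includes every parameter matrix allowed in~\cite{Jak}. Starting from any
$x^{(0)}$ and from $u^{(0)}=0$, the method with step size $\alpha>0$ is
\begin{align}
x^{(k+1)}&=\cW x^{(k)}-\alpha\bigl(\nabla F(x^{(k)})+u^{(k)}\bigr),
\label{eq-x}\\
u^{(k+1)}&=u^{(k)}-\cL\bigl(\nabla F(x^{(k)})+u^{(k)}-\cB x^{(k)}\bigr).
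\label{eq-u}
\end{align}
The choice $\cB=0$ gives gradient tracking, and $\cB=\cW/\alpha$ gives
Extra. The result to be proved is the following.

\begin{theorem}[{\cite[Theorem~4 and Remark~1]{Jak}}]\label{th-old}
Let Assumptions~\ref{as-cost} and~\ref{as-net} hold. If $\cB=bI$ with
$b\ge0$, put $L'=(L^2+b^2-2b\mu)^{1/2}$. For other $\cB$, put
$L'=L+\|\cB\|$. Suppose that
\begin{equation}\label{eq-old}
\alpha<\min\left\{\frac{\gamma\,\mu}{19L^2},\,
\frac{\gamma^2\mu}{192\,L'L}\right\},
\end{equation}
where the second term is $+\infty$ if $L'=0$. Then, for every $\epsilon>0$,
we have $\|x^{(k)}-x^\bullet\|=O(r^k)$ for some $r\in(0,1)$ with
$r\le\max\{1-\frac{\alpha\mu}{2},\frac{1+\sigma}{2}\}+\epsilon$.
\end{theorem}

\section{Convergence rate analysis}

Subsection~III-A states our result and comments on it. Subsection~III-B
writes down the error recursion, and Subsection~III-C contains the proofs.

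\subsection{Statement of the result}

Define
\[
m=\frac{L+\mu}{2},\quad \delta=\frac{L-\mu}{2},\quad
\Lambda=\delta+\|mI-\cB\|.
\]

\begin{theorem}\label{th-new}
Let Assumptions~\ref{as-cost} and~\ref{as-net} hold, and suppose that
\begin{equation}\label{eq-new}
\alpha\left(m+\frac{4\Lambda}{\gamma}\right)\le\frac{\gamma}{2}.
\end{equation}
Then the iterates of \eqref{eq-x}--\eqref{eq-u} satisfy
\[
\|x^{(k)}-x^\bullet\|\le C\,(1-\alpha\mu)^k,\qquad k=0,1,\dots,
\]
with a constant $C$, given in~\eqref{eq-C}, that does not depend on~$k$.
\end{theorem}

\begin{remark}
The factor $1-\alpha\mu$ cannot be lowered. If every $f_i$ equals
$\frac\mu2\|\cdot\|^2$ and $x^{(0)}$ is a consensus vector, then $u^{(k)}=0$
and $x^{(k)}=(1-\alpha\mu)^kx^{(0)}$.
\end{remark}

\begin{remark}
For $\cB=bI$ with $0\le b\le L$, we have $\Lambda\le L$. Hence
$\alpha=\gamma^2/(10L)$ satisfies~\eqref{eq-new} and gives the factor
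$1-\gamma^2\mu/(10L)$. The corresponding factor in \cite[Remark~3]{Jak} is
$1-\Omega(\gamma^2\mu^2/L^2)$.
\end{remark}

\begin{remark}
The range~\eqref{eq-new} is widest for $\cB=\frac{L+\mu}{2}I$. This is the
tuning proposed in \cite[Subsection~III-B]{Jak}, whereas the
range~\eqref{eq-old} is widest at $b=\mu$.
\end{remark}

\subsection{Setting up the error recursion}

Assumption~\ref{as-cost} enters through one textbook fact, which is a
rearrangement of \cite[Theorem~2.1.12]{Nes}. We include a proof.

\begin{lemma}\label{lem}
The map $x\mapsto\nabla F(x)-mx$ is $\delta$-Lipschitz.
\end{lemma}
\begin{IEEEproof}
If $F$ is smooth, the Jacobian $\nabla^2F-mI$ is symmetric with eigenvalues
in $[-\delta,\delta]$, and the claim follows. In general, convolve $F$ with
a smooth probability density of compact support. This preserves $\mu$ and
$L$, and the gradients converge pointwise to $\nabla F$ as the support
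shrinks to the origin.
\end{IEEEproof}

We now drop the index $k$ and mark the next iterate by a subscript $+$. Let
$e=x-x^\bullet$ and $v=u+\nabla F(x^\bullet)$ be the primal and dual errors.
By Lemma~\ref{lem}, there is a vector $w$ (take $w=0$ if $\delta=0$) with
\[
\nabla F(x)+u=me+\delta w+v,\qquad \|w\|\le\|e\|.
\]
We substitute this in \eqref{eq-x}--\eqref{eq-u}. Since $\cL$ and $\cL\cB$
annihilate consensus vectors, and $x-\widetilde e$ is one, we obtain
\begin{align}
e_+&=(\cW-\alpha mI)\,e-\alpha v-\alpha\delta w,\label{eq-e}\\
v_+&=\cW v-\cL\bigl((mI-\cB)\,\widetilde e+\delta\widetilde w\bigr).
\label{eq-v}
\end{align}
Initially $\overline v=\cJ\nabla F(x^\bullet)=0$. As $\cJ\cW=\cJ$ and
$\cJ\cL=0$, equation~\eqref{eq-v} keeps $\overline v=0$ at every iteration.

\subsection{Proofs of Theorems~\ref{th-new} and~\ref{th-old}}

\begin{IEEEproof}[Proof of Theorem~\ref{th-new}]
Put $r=1-\alpha\mu$, $\tau=2\alpha/\gamma$ and $\beta=\alpha+2\tau$. We
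measure the average and the disagreement by
\[
p=\|\overline e\|,\qquad q=\|\widetilde e\|+\tau\|v\|.
\]
Condition~\eqref{eq-new} says that $\alpha m+2\tau\Lambda\le\gamma/2$. As
$m=\mu+\delta$ and $\delta\le\Lambda$, it implies
\begin{equation}\label{eq-gap}
r-\beta\delta=1-\alpha m-2\tau\delta\ge1-\gamma/2=\sigma+\gamma/2 .
\end{equation}
In particular, $0\le\alpha\delta\le\beta\delta<r$.

\emph{The average.} Applying $\cJ$ to~\eqref{eq-e} gives
$\overline e_+=(1-\alpha m)\overline e-\alpha\delta\overline w$. Since
$1-\alpha m=r-\alpha\delta$, we get
\begin{equation}\label{eq-p}
p_+\le(r-\alpha\delta)\,p+\alpha\delta\,\|\overline w\|.
\end{equation}

\emph{The disagreement.} Apply $I-\cJ$ to~\eqref{eq-e}, and take norms there
and in~\eqref{eq-v}. By~\eqref{eq-net} and $\overline v=0$,
\begin{align*}
\|\widetilde e_+\|&\le(\sigma+\alpha m)\|\widetilde e\|+\alpha\|v\|
+\alpha\delta\|\widetilde w\|,\\
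\|v_+\|&\le2\|mI-\cB\|\,\|\widetilde e\|+\sigma\|v\|
+2\delta\|\widetilde w\|.
\end{align*}
Add $\tau$ times the second line to the first. The coefficient of
$\|\widetilde e\|$ is at most
$\sigma+\alpha m+2\tau\Lambda\le\sigma+\gamma/2$, and that of $\tau\|v\|$ is
$\sigma+\alpha/\tau=\sigma+\gamma/2$. Hence, by~\eqref{eq-gap},
\begin{equation}\label{eq-q}
q_+\le(r-\beta\delta)\,q+\beta\delta\,\|\widetilde w\|.
\end{equation}

\emph{The sum.} For $0\le t\le r$ and real $y,z$, convexity of the square
gives
\[
\bigl((r-t)y+tz\bigr)^2\le r^2y^2+rt\,(z^2-y^2).
\]
Use this in~\eqref{eq-p} with $t=\alpha\delta$ and in~\eqref{eq-q} with
$t=\beta\delta$. Divide the results by $\alpha$ and $\beta$, respectively,
and add them. For $V=p^2/\alpha+q^2/\beta$, this yields
\[
V_+\le r^2V+r\delta\,\bigl(\|w\|^2-p^2-q^2\bigr)\le r^2V,
\]
because $\|w\|^2\le\|e\|^2\le p^2+q^2$. Finally,
$\|e\|^2\le p^2+q^2\le\beta V$. Thus $\|e^{(k)}\|\le Cr^k$, where
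$C^2=\beta V^{(0)}$, that is,
\begin{multline}\label{eq-C}
C^2=\Bigl(1+\frac4\gamma\Bigr)\|\overline e^{(0)}\|^2\\
+\Bigl(\|\widetilde e^{(0)}\|
+\frac{2\alpha}{\gamma}\|\nabla F(x^\bullet)\|\Bigr)^2 .
\end{multline}
This proves the theorem.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th-old}]
We first check that $\Lambda\le L'$. For $\cB=bI$ with $b\ge0$, we have
$\Lambda=\max\{|L-b|,|b-\mu|\}$, while
\[
L'^2=(L-b)^2+2b(L-\mu)=(b-\mu)^2+L^2-\mu^2.
\]
For other $\cB$, we have $\Lambda\le\delta+m+\|\cB\|=L'$. Since
$\mu\le m\le L$, condition~\eqref{eq-old} now gives
\[
\alpha m+\frac{4\alpha\Lambda}{\gamma}
\le\frac{\gamma}{19}+\frac{\gamma}{48}<\frac\gamma2 .
\]
So Theorem~\ref{th-new} applies, and we may take
$r=1-\alpha\mu<1-\alpha\mu/2$.
\end{IEEEproof}

\section{Conclusion}

We derived the R-linear convergence theorem of~\cite{Jak} from two scalar
inequalities of the same form, \eqref{eq-p} and~\eqref{eq-q}, and obtained
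along the way the convergence factor of centralized gradient descent with
the same step size. The network enters only through~\eqref{eq-net}, and $V$
depends on it only through $\sigma$. The proof therefore holds unchanged for
nonsymmetric or time-varying weight matrices that satisfy~\eqref{eq-net}
with a common $\sigma<1$. Like~\eqref{eq-old}, condition~\eqref{eq-new}
excludes the Extra choice $\cB=\cW/\alpha$. It would be interesting to find
a norm on the disagreement that covers this case as well.

\begin{thebibliography}{99}

\bibitem{Extra}
W.~Shi, Q.~Ling, G.~Wu, and W.~Yin, ``EXTRA: An exact first-order algorithm
for decentralized consensus optimization,'' \emph{SIAM J. Optim.}, vol.~25,
no.~2, 2015.

\bibitem{QuLi}
G.~Qu and N.~Li, ``Harnessing smoothness to accelerate distributed
optimization,'' \emph{IEEE Trans. Control Netw. Syst.}, vol.~5, no.~3, 2018.

\bibitem{NOS}
A.~Nedi\'c, A.~Olshevsky, and W.~Shi, ``Achieving geometric convergence for
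distributed optimization over time-varying graphs,'' \emph{SIAM J. Optim.},
vol.~27, no.~4, 2017.

\bibitem{Jak}
D.~Jakoveti\'c, ``A unification and generalization of exact distributed
first order methods,'' \emph{IEEE Trans. Signal Inf. Process. Netw.},
vol.~5, no.~1, 2019. Numbering refers to arXiv:1709.01317.

\bibitem{MJK}
G.~Malaspina, D.~Jakoveti\'c, and N.~Kreji\'c, ``Linear convergence rate
analysis of a class of exact first-order distributed methods for
weight-balanced time-varying networks and uncoordinated step sizes,''
arXiv:2007.08837.

\bibitem{XinKhan}
R.~Xin and U.~A. Khan, ``A linear algorithm for optimization over directed
graphs with geometric convergence,'' arXiv:1803.02503.

\bibitem{ACS}
S.~A. Alghunaim, H.~Cai, and A.~H. Sayed, ``On the spectral dependence of
decentralized stochastic gradient tracking,'' arXiv:2611.07958.

\bibitem{ARYS}
S.~A. Alghunaim, E.~K. Ryu, K.~Yuan, and A.~H. Sayed, ``Decentralized
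proximal gradient algorithms with linear convergence rates,''
arXiv:1909.06479.

\bibitem{XTSS}
J.~Xu, Y.~Tian, Y.~Sun, and G.~Scutari, ``Distributed algorithms for
composite optimization: Unified framework and convergence analysis,''
arXiv:2002.11534.

\bibitem{SVL}
A.~Sundararajan, B.~Van~Scoy, and L.~Lessard, ``Analysis and design of
first-order distributed optimization algorithms over time-varying graphs,''
arXiv:1907.05448.

\bibitem{LRP}
L.~Lessard, B.~Recht, and A.~Packard, ``Analysis and design of optimization
algorithms via integral quadratic constraints,'' \emph{SIAM J. Optim.},
vol.~26, no.~1, 2016.

\bibitem{Zames}
G.~Zames, ``On the input-output stability of time-varying nonlinear feedback
systems, Parts I and II,'' \emph{IEEE Trans. Autom. Control}, vol.~11, 1966.

\bibitem{TCX}
Q.~Tian, L.~Chai, and J.~Xu, ``Exact worst-case convergence rates of
distributed gradient tracking methods,'' arXiv:2607.23601.

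\bibitem{Nes}
Y.~Nesterov, \emph{Introductory Lectures on Convex Optimization: A Basic
Course}. Kluwer, 2004.

\end{thebibliography}
\end{document}
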